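\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\aA}{{\mathbb A}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[Global Solutions of the Microscopic Bidomain Problem]
{Global Solutions of the Microscopic Bidomain Problem\\ by Comparison with Time Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simonett and Pr\"uss proved that the microscopic bidomain problem with FitzHugh-Nagumo ionic
transport is globally solvable in dimensions $d=2,3$ for initial data in critical Besov spaces.
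A simpler proof is given, which covers both dimensions by the same argument. The local solution
is obtained from Young's convolution inequality. Blow-up is excluded by a single $L_2$-estimate,
applied to the solution and its translates in time. The abstract theory of critical spaces,
the criterion of Serrin type and the $\mathcal H^\infty$-calculus are not needed.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the microscopic bidomain system, which models the electric
potential in cardiac tissue on the scale of single cells; see \cite{KS98,CPS14} for the
background. Let $\Omega\subset\RR^d$ be a bounded domain. An interface $\Sigma\subset\Omega$
splits it into an intra-cellular part $\Omega_{\sf i}$, with $\partial\Omega_{\sf i}=\Sigma$,
and an extra-cellular part $\Omega_{\sf e}$. Both $\Sigma$ and $\partial\Omega$ are of class
$C^{2-}$. The equations are
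\begin{equation}\label{BD}
\begin{aligned}
\cA u&=\phi &&\text{in }\Omega\setminus\Sigma,\\
\cB u&=\varphi &&\text{on }\partial\Omega,\\
[\![u]\!]=v,\quad -[\![\cB u]\!]&=\varphi_\Sigma &&\text{on }\Sigma,\\
\partial_tv-\la\cB u\ra&=-v(v-a)(v-1)-w &&\text{on }\Sigma,\\
\partial_tw&=cv-bw &&\text{on }\Sigma,
\end{aligned}
\end{equation}
with initial values $v_0,w_0$. The unknowns are the potential $u$, its jump
$v=u|_{\Omega_{\sf e}}-u|_{\Omega_{\sf i}}$, and the gating variable $w$. The sources
$\phi,\varphi,\varphi_\Sigma$ are given, and $\la\cdot\ra$ is the mean of the two traces on
$\Sigma$. We write $\cA=-{\rm div}({\sf a}\nabla\,\cdot)$ and $\cB=\nu\cdot{\sf a}\nabla$, where
$\nu$ points out of $\Omega$ and $\Omega_{\sf i}$, respectively. The matrix ${\sf a}(x)$ is
symmetric, uniformly positive definite, and Lipschitz in each phase. The last two lines of
\eqref{BD} carry the FitzHugh-Nagumo kinetics, with $0<a<1$ and $b,c>0$.

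The variational theory of \eqref{BD} goes back to Colli Franzone and Savar\'e \cite{CS02}.
Veneroni \cite{Ven06} treated more general kinetics, and Matano and Mori \cite{MM11} studied
classical solutions of a related isotropic model. The $L_p$-$L_q$-theory is due to Simonett and
Pr\"uss \cite{SP18}; see Hieber and Pr\"uss \cite{HP18} for the macroscopic counterpart. The main
result of \cite{SP18} is global existence in critical spaces for $d\le3$. Its proof constructs
local solutions in a family of weak settings by the abstract theory of \cite{PSW18}, and passes
from one setting to another by parabolic regularization. It then uses an energy estimate and a
criterion of Serrin type if $d=2$, and three successive energy estimates if $d=3$.
We know of no other proof.

We adopt from \cite{SP18} the reduction of \eqref{BD} to the interface. Split the solution of the
first three lines as $u=\bar u+\tilde u$, where $\bar u$ belongs to $v=0$ and $\tilde u$ to
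vanishing sources. Let $\aA v=-\cB\tilde u$ be the Dirichlet-to-Neumann operator, and put
$\Phi=\la\cB\bar u\ra$. With $A=a+\aA$ and $f(v)=v^3-(a+1)v^2$ one arrives at
\begin{equation}\label{EQ}
\begin{aligned}
\partial_tv+Av+f(v)+w&=\Phi, &v(0)&=v_0,\\
\partial_tw+bw-cv&=0, &w(0)&=w_0.
\end{aligned}
\end{equation}
Function spaces are taken over $\Sigma$ unless indicated otherwise. Throughout, $d\in\{2,3\}$,
$n=d-1$, and
\begin{equation}\label{par}
2\le p<\infty,\qquad 2\le q<6n,\qquad 0\le\sigma\le 1/q,\qquad \sigma<1/2.
\end{equation}
We set $X_0=B^{-\sigma}_{qq}$, $X_1=B^{1-\sigma}_{qq}$, $X_c=B^{n/q-1/2}_{qp}$, and consider data
\begin{equation}\label{data}
v_0\in X_c,\qquad w_0\in L_q,\qquad \Phi\in H^{d-2}_{p,loc}([0,\infty);X_0).
\end{equation}
The choice $\sigma=1/q$ gives the setting of Theorems 4.1 and 4.3 in \cite{SP18}, and $q=2$,
$\sigma=\kappa/2$ gives that of Corollaries 4.2 and 4.4.

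Our proof of global existence rests on the following observation. As $f'$ is bounded below, the
difference of two solutions obeys a linear energy inequality. Applied to $v$ and $v(\cdot+h)$,
this inequality passes the time regularity of $\Phi$ on to $v$, up to the maximal time of
existence. For $d=2$ it makes $v$ uniformly continuous in $L_2$, and for $d=3$ in $H^{1/2}_2$.
In both cases this is a critical space, so the solution can be continued. No preliminary bound on
the solution is required. The local theory is carried out in one weighted Lebesgue space, and
maximal regularity is used only for the linear equation and without weights.

The tools are classical. Comparison with time translates is a standard device for monotone
equations \cite{Bre73}. For $d=3$ it is a difference version of the third energy estimate in
\cite{SP18}, where the solution is also continued from a limit in the critical space. What we add
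is that this one estimate suffices, and that it settles $d=2$ as well. The local construction
follows Weissler \cite{Wei81}, Kato \cite{Kat84} and Giga \cite{Gig86}; other treatments of critical
problems which avoid the structural assumptions of \cite{PSW18} are found in \cite{MRW24} and
\cite[Section 18.2]{HNVW23}.

The paper is organized as follows. Section 2 collects the linear estimates. Local solutions and
their regularity are obtained in Section 3. Section 4 contains the energy estimate and the main
result, Theorem \ref{global}. It ends with a comparison with the statements of \cite{SP18}, in
which a fine index for $w$ and one hypothesis on $\Phi$ have to be corrected. The strong setting
and the stability of equilibria, also studied in \cite{SP18}, are not discussed here.

\section{The Linear Operator}
We write $|\cdot|_\rho$ for the norm of $L_\rho$. Constants may depend on an upper bound for the
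time interval. Embedding and interpolation theorems for Besov spaces \cite{Tri83} are used freely,
in particular $B^0_{\rho1}\into L_\rho\into B^0_{\rho\infty}$.

We start from the same linear result as \cite{SP18}, namely \cite[Section 6.5]{PS16} and
\cite[Theorem 2.1]{Pru19}: {\em for $1<\rho<\infty$, the operator $A$ in $W^{1-1/\rho}_\rho$ with
domain $W^{2-1/\rho}_\rho$ is invertible, and $-A$ generates an analytic $C_0$-semigroup.}
Green's formula gives
$\la\aA v_1|v_2\ra=\int_{\Omega\setminus\Sigma}{\sf a}\nabla\tilde u_1\cdot\nabla\tilde u_2\,dx$.
Hence $A$ is symmetric, and by the trace theorem and Poincar\'e's inequality,
$|v|_V=\la Av|v\ra^{1/2}$ is an equivalent norm on $V:=H^{1/2}_2$.

As in \cite{SP18}, symmetry and duality carry the quoted result over to $W^{-1-1/\rho}_\rho$, with
domain $W^{-1/\rho}_\rho$. Let $-1\le\theta\le0$ and $1\le k\le\infty$. By real interpolation,
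$A:B^{\theta+1}_{\rho k}\to B^\theta_{\rho k}$ is an isomorphism, and $e^{-tA}$ and $tAe^{-tA}$ are
bounded on $B^\theta_{\rho k}$ for bounded $t$. If $k<\infty$, the semigroup is strongly continuous
in both spaces. Since
$B^{\theta+\gamma}_{\rho1}=(B^\theta_{\rho\infty},B^{\theta+1}_{\rho\infty})_{\gamma,1}$, we obtain
\begin{equation}\label{smooth}
|e^{-tA}x|_{B^{\theta+\gamma}_{\rho1}}\le Ct^{-\gamma}|x|_{B^\theta_{\rho\infty}},
\qquad -1\le\theta\le0,\quad 0<\gamma<1.
\end{equation}

Let $L^\beta_k(T;Y)$ be the space of $Y$-valued functions $g$ on $(0,T)$, normed by the norm of
$t^\beta|g(t)|_Y$ in $L_k((0,T);dt/t)$. For $0<\alpha_0<\alpha<\alpha_1<1$, \eqref{smooth} yields
$|e^{-tA}x|_\rho\le Ct^{-\alpha_0}K(t^{\alpha_0-\alpha_1},x)$, where $K$ is the $K$-functional of
$(B^{-\alpha_0}_{\rho\infty},B^{-\alpha_1}_{\rho\infty})$. By the definition of real interpolation,
\begin{equation}\label{free}
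|e^{-tA}x|_{L^\alpha_k(T;L_\rho)}\le C|x|_{B^{-\alpha}_{\rho k}},\qquad 0<\alpha<1.
\end{equation}

Next put $Gg(t)=\int_0^te^{-(t-\tau)A}g(\tau)\,d\tau$, and suppose that
$|e^{-tA}|_{Z\to Y}\le Ct^{-\gamma}$ for two Banach spaces $Z,Y$. Then
$$
t^{\beta+\gamma-1}|Gg(t)|_Y\le C\int_0^t\Big(1-\frac\tau t\Big)^{-\gamma}
\Big(\frac\tau t\Big)^{1-\beta}\,\tau^\beta|g(\tau)|_Z\,\frac{d\tau}\tau .
$$
The right side is a convolution on the multiplicative group $(0,\infty)$. So Young's inequality
shows that, for $1\le j\le k\le\infty$,
\begin{equation}\label{young}
G:L^\beta_j(T;Z)\to L^{\beta+\gamma-1}_k(T;Y)\ \text{ is bounded if }\ \beta<1,\quad
0\le\gamma<1-\frac1j+\frac1k .
\end{equation}

Finally, $X_0=(B^{-\sigma-1/2}_{qq},B^{-\sigma+1/2}_{qq})_{1/2,q}$ lies between a space in which
$e^{-tA}$ is analytic and the domain of $A$ there. In such a real interpolation space $A$ has
maximal $L_q$-regularity \cite{DG75}, and this property is independent of the exponent
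\cite{Dor93}. Thus, for $1<k<\infty$ and $J=(0,T)$,
\begin{equation}\label{MR}
G:L_k(J;X_0)\to H^1_k(J;X_0)\cap L_k(J;X_1)\into C(\bar J;B^{1-1/k-\sigma}_{qk})
\quad\text{is bounded.}
\end{equation}

\section{Well-Posedness}
In this section we solve \eqref{EQ} locally in time. The sign of the cubic term plays no role yet.

\subsection{The Setting}
Define $R$ by $3n/R=n/q+\sigma$. By \eqref{par} we have $\max\{3,q\}<R\le3q$ and $2n/R<d/3$.
Sobolev embedding gives
\begin{equation}\label{emb}
L_q\into L_{R/3}\into X_0,\qquad X_1\into L_R\ \text{ compactly}.
\end{equation}
If $d=2$ put $s=3p$. If $d=3$ fix $s\ge3p$ with $3/s+2n/R<1$. In both cases
$\Phi\in L_{s/3,loc}([0,\infty);X_0)$ and $2/s+2n/R<1$. Put $r=R$ if $R<6n$; otherwise choose $r$
with $\max\{q,5n\}<r<6n$. Then $r>3$ and
\begin{equation}\label{exp}
q\le r\le R,\qquad \frac{3n}r-\frac nR<1-\frac2s,\qquad
\frac1s<\alpha:=\frac12-\frac nr<\frac13 .
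\end{equation}
We look for $v$ in $\EE(T)$ and place all right-hand sides in $\FF(T)$, where
$$
\EE(T)=L^\alpha_s(T;L_r),\qquad \FF(T)=L^{3\alpha}_{s/3}(T;Z),\qquad Z=B^{n/q-3n/r}_{q\infty}.
$$
Note that $L_s((0,T);L_r)\into\EE(T)\into L_1((0,T);L_r)$. The space $Z$ has order in $(-1,0]$
and contains $X_0$ and $L_{r/3}$. By \eqref{smooth} and Sobolev embedding, $e^{-tA}$ maps $Z$ into
$L_r$, $L_R$ and $X_c$ with norm at most $Ct^{-\gamma}$, where $\gamma=2n/r$, $3n/r-n/R$ and
$1-3\alpha$, respectively. In view of \eqref{exp}, we may apply \eqref{young} with $\beta=3\alpha$,
$j=s/3$ and $k=s,s,\infty$. This gives
\begin{equation}\label{G}
|Gg|_{\EE(T)}+|Gg|_{L^{1/2-n/R}_s(T;L_R)}+\sup_{t\le T}|Gg(t)|_{X_c}\le C|g|_{\FF(T)}.
\end{equation}

\subsection{Local Solutions}
By a {\em solution} of \eqref{EQ} on $[0,T]$ we mean a pair $(v,w)$ with $v\in\EE(T)$ and
$$
w=e^{-bt}w_0+c\,e^{-bt}*v,\qquad v=e^{-tA}v_0+G(\Phi-w-f(v)).
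$$
In this subsection we only assume $v_0\in B^{-\alpha}_{rs}$ and $w_0\in L_{r/3}$. This covers
\eqref{data}, since $X_c\into B^{-\alpha}_{rs}$. Eliminating $w$, we have to solve $v=z-GF(v)$, where
$$
z=e^{-tA}v_0+G(\Phi-e^{-bt}w_0),\qquad F(v)=f(v)+c\,e^{-bt}*v.
$$
Let $T\le1$. By H\"older's inequality, the product of three functions is a bounded map
$\EE(T)^3\to\FF(T)$. Moreover, $|1|_{\EE(T)}=CT^\alpha$ and
$|e^{-bt}*v|_r\le CT^{1-\alpha}|v|_{\EE(T)}$. Hence \eqref{G} implies
\begin{align}
|GF(v)-GF(\tilde v)|_{\EE(T)}&\le
C\big(T^\alpha+|v|_{\EE(T)}+|\tilde v|_{\EE(T)}\big)^2|v-\tilde v|_{\EE(T)},\label{lip}\\
|z|_{\EE(T)}&\le|e^{-tA}v_0|_{\EE(T)}
+CT^{3(\alpha-1/s)}\big(|\Phi|_{L_{s/3}((0,1);X_0)}+|w_0|_{r/3}\big).\label{z}
\end{align}
By \eqref{lip} there is $\ve>0$, independent of the data, such that $v\mapsto z-GF(v)$ is a
contraction of the closed ball of radius $2\ve$ in $\EE(T)$ whenever $T^\alpha+|z|_{\EE(T)}\le\ve$.
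By \eqref{free}, \eqref{z} and $s<\infty$, this condition holds for small $T$. So a solution exists.

It is unique. Indeed, if two solutions agree up to time $t_0\ge0$, move the origin to $t_0$. Their
norms in $\EE(T)$ tend to $0$ with $T$, so by \eqref{lip} they agree beyond $t_0$. We thus have a
maximal solution, defined on an interval $[0,t_+)$.

Suppose that $t_+<\infty$ and that $v(t)\to v_*$ in $H^{(n-1)/2}_2$ as $t\to t_+$. This space
embeds into $B^{-\alpha}_{rs}$, and also into $L_{2n}\into L_{r/3}$. So $w$ is bounded in
$L_{r/3}$, and by \eqref{free}
$$
|e^{-tA}v(t_1)|_{\EE(T)}\le|e^{-tA}v_*|_{\EE(T)}+C|v(t_1)-v_*|_{H^{(n-1)/2}_2}.
$$
Therefore, by \eqref{z}, one $T>0$ is admissible for all starting times $t_1$ close to $t_+$.
Taking $t_1>t_+-T$, we continue the solution past $t_+$, which is impossible.

\subsection{Further Regularity}
Now assume \eqref{data}. Then $w\in C([0,t_+);L_q)$, and $g:=\Phi-w-f(v)$ belongs to $\FF(T)$ for
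all $T<t_+$. The third bound in \eqref{G} shows that $v(t)\to v_0$ in $X_c$ as $t\to0$. The second
one and \eqref{smooth} show that $v\in L_{s,loc}((0,t_+);L_R)$. By \eqref{emb}, both $g$ and $v$
then lie in $L_{s/3,loc}((0,t_+);X_0)$. For $\chi\in C^\infty_c(0,t_+)$ we have
$\chi v=G(\chi g+\dot\chi v)$, and so \eqref{MR} yields
\begin{equation}\label{reg}
v\in H^1_{s/3,loc}((0,t_+);X_0)\cap L_{s/3,loc}((0,t_+);X_1)\into
C((0,t_+);B^{1-3/s-\sigma}_{q,s/3}).
\end{equation}
The last Besov space embeds into $X_c$, as $2/s+2n/R<1$.

Let $d=3$. Then it also embeds into $L_R$, by the choice of $s$, so $|v(t)|_R$ is locally bounded.
Write $D_hv=(v(\cdot+h)-v)/h$ for small $h>0$. The function $y=\chi D_hv$ belongs to
$H^1_p(\RR_+;X_0)\cap L_p(\RR_+;X_1)$ and satisfies
$$
y=G\big(\chi D_h\Phi-\chi D_hw+\dot\chi D_hv-\chi D_hf(v)\big).
$$
As $\Phi,w,v\in H^1_{p,loc}((0,t_+);X_0)$, the first three terms in the bracket, and $y$ itself, are
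bounded in $L_p(\RR_+;X_0)$ uniformly in $h$. By \eqref{emb} and H\"older's inequality, the last
term satisfies
$$
|\chi D_hf(v)|_{X_0}\le C|y|_R\le\eta|y|_{X_1}+C_\eta|y|_{X_0}\qquad\text{for every }\eta>0.
$$
For small $\eta$, \eqref{MR} therefore bounds $y$ in $H^1_p(\RR_+;X_0)\cap L_p(\RR_+;X_1)$ uniformly
in $h$. This space is reflexive, so it contains $\chi\dot v$. We have proved the following result.

\begin{thm}\label{local}
Assume \eqref{par} and \eqref{data}. Then \eqref{EQ} has a unique maximal solution
$(v,w)\in C([0,t_+);X_c\times L_q)$, and
$$
v\in H^{d-1}_{p,loc}((0,t_+);X_0)\cap H^{d-2}_{p,loc}((0,t_+);X_1)\into
C^{d-2}((0,t_+);B^{1-1/p-\sigma}_{qp}).
$$
If $t_+<\infty$, then $v(t)$ has no limit in $H^{(d-2)/2}_2$ as $t\to t_+$.
\end{thm}

\section{The Energy Estimate}

\subsection{Comparison with Time Translates}
Let $(v,w)$ and $(\tilde v,\tilde w)$ satisfy the differential equations in \eqref{EQ} on
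$J=(t_0,t)$, with right-hand sides $\Phi,\tilde\Phi\in L_2(J;V')$. Assume that
$v,\tilde v\in H^1_2(J;V')\cap L_2(J;V)$ and $w,\tilde w\in H^1_2(J;L_2)$. Put $y=v-\tilde v$ and
$$
\psi=|v-\tilde v|_2^2+c^{-1}|w-\tilde w|_2^2 .
$$
Test the differences of the two equations with $y$ and $(w-\tilde w)/c$, respectively; this is
allowed, since $V\into L_4$. On adding, the coupling terms cancel. As $f'\ge-\omega$ with
$\omega=(a+1)^2/3$, we get
$$
\tfrac12\dot\psi+|y|_V^2\le\omega|y|_2^2+\la\Phi-\tilde\Phi|y\ra
\le\omega\psi+\tfrac12|y|_V^2+\tfrac12|\Phi-\tilde\Phi|_{V'}^2 .
$$
By Gronwall's inequality,
\begin{equation}\label{energy}
\psi(t)+\int_{t_0}^t|v-\tilde v|_V^2\,d\tau\le
e^{2\omega(t-t_0)}\Big(\psi(t_0)+\int_{t_0}^t|\Phi-\tilde\Phi|_{V'}^2\,d\tau\Big).
\end{equation}

Now let $(v,w)$ be the solution from Theorem \ref{local}. Suppose that $t_+<\infty$, and fix
$t_0\in(0,t_+)$. By \eqref{par} we have $X_0\into V'$, $X_1\into V$ and
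$B^{1-1/p-\sigma}_{qp}\into L_2$. So \eqref{energy} applies to the solution and its translate by
$h>0$, and gives
\begin{equation}\label{shift}
|v(t+h)-v(t)|_2^2+\int_{t_0}^t|v(\tau+h)-v(\tau)|_V^2\,d\tau\le C\delta(h),
\qquad t_0\le t<t_+-h.
\end{equation}
Here $C$ is independent of $t$ and $h$, and
$$
\delta(h)=|v(t_0+h)-v(t_0)|_2^2+|w(t_0+h)-w(t_0)|_2^2
+\int_{t_0}^{t_+}|\Phi(\tau+h)-\Phi(\tau)|_{V'}^2\,d\tau .
$$

If $d=2$, then $v,w\in C((0,t_+);L_2)$ and $\Phi\in L_{2,loc}([0,\infty);V')$, so $\delta(h)\to0$ as
$h\to0$. By the first term in \eqref{shift}, $v$ is uniformly continuous on $[t_0,t_+)$ with values
in $L_2$.

If $d=3$, then $v,w\in C^1((0,t_+);L_2)$ and $\Phi\in H^1_{2,loc}([0,\infty);V')$, so
$\delta(h)=O(h^2)$. By the second term in \eqref{shift}, $\dot v\in L_2((t_0,t_+);V)$. Thus $v$ is
uniformly continuous on $[t_0,t_+)$ with values in $V=H^{1/2}_2$.

In both cases $v(t)$ converges in $H^{(d-2)/2}_2$ as $t\to t_+$, contrary to Theorem \ref{local}.
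Hence $t_+=\infty$, and the main result is proved.

\begin{thm}\label{global}
Let $d\in\{2,3\}$, $2\le p<\infty$, $2\le q<6(d-1)$, and $0\le\sigma\le1/q$ with $\sigma<1/2$.
Then for all data
$$
(v_0,w_0)\in B^{(d-1)/q-1/2}_{qp}(\Sigma)\times L_q(\Sigma),\qquad
\Phi\in H^{d-2}_{p,loc}([0,\infty);B^{-\sigma}_{qq}(\Sigma)),
$$
problem \eqref{EQ} has a unique global solution. It satisfies
\begin{align*}
(v,w)&\in C([0,\infty);B^{(d-1)/q-1/2}_{qp}(\Sigma)\times L_q(\Sigma)),\\
v&\in H^{d-1}_{p,loc}((0,\infty);B^{-\sigma}_{qq}(\Sigma))\cap
H^{d-2}_{p,loc}((0,\infty);B^{1-\sigma}_{qq}(\Sigma)),
\end{align*}
and in particular $v\in C^{d-2}((0,\infty);B^{1-1/p-\sigma}_{qp}(\Sigma))$.
\end{thm}

\subsection{The Borderline Case}
The last line of \cite[Corollary 4.4]{SP18} adds the case $d=3$, $p=q=2$, $\sigma=1/2$. Here
$v_0\in V$, $w_0\in L_2$ and $\Phi\in H^1_{2,loc}([0,\infty);V')$. As in \cite{SP18}, we reach it by
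approximation. Let $(v_i,w_i)$ be the solution for $\Phi_i=e^{-A/i}\Phi$ given by Theorem
\ref{global} with $\sigma=0$, and fix $T>0$. Since $\Phi_i\to\Phi$ in $H^1_2((0,T);V')$, estimate
\eqref{energy} with $t_0\to0$ shows that $(v_i,w_i)$ converges in $C([0,T];L_2\times L_2)$, and
$v_i$ converges in $L_2((0,T);V)$. Testing the equation with $\dot v_i$ gives
$$
\tfrac12|\dot v_i|_2^2+\frac d{dt}\Big(\tfrac12|v_i|_V^2
+\int_\Sigma\big(\tfrac14v_i^4-\tfrac{a+1}3v_i^3\big)-\la\Phi_i|v_i\ra\Big)
\le\tfrac12|w_i|_2^2-\la\dot\Phi_i|v_i\ra .
$$
The right side is bounded in $L_1(0,T)$. The expression under $d/dt$ is continuous on $[0,T]$,
bounded at $t=0$, and at least $\frac14|v_i|_V^2-C$. So $v_i$ is bounded in
$H^1_2((0,T);L_2)\cap L_\infty((0,T);V)$. Because $V\into L_4$ and $L_{4/3}\into V'$, it follows that
the limit $(v,w)$ solves \eqref{EQ}, with $f(v_i)\to f(v)$ in $L_2((0,T);V')$.

At almost every $t_0$ the pair $(v,w)$ is differentiable in $L_2$, and then $\delta(h)=O(h^2)$. Now
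\eqref{shift}, with $T$ in place of $t_+$, gives $v\in H^1_{2,loc}((0,\infty);V)$. Hence $f(v)$, and
by the equation also $\dot v$, belong to $H^1_{2,loc}((0,\infty);V')$. Uniqueness follows from
\eqref{energy}. This proves

\begin{corollary}\label{border}
Let $d=3$, $(v_0,w_0)\in H^{1/2}_2(\Sigma)\times L_2(\Sigma)$ and
$\Phi\in H^1_{2,loc}([0,\infty);H^{-1/2}_2(\Sigma))$. Then \eqref{EQ} has a unique solution with
$v,w\in H^1_{2,loc}([0,\infty);L_2(\Sigma))$ and $v\in L_{\infty,loc}([0,\infty);H^{1/2}_2(\Sigma))$.
It satisfies
$$
v\in H^2_{2,loc}((0,\infty);H^{-1/2}_2(\Sigma))\cap H^1_{2,loc}((0,\infty);H^{1/2}_2(\Sigma)).
$$
\end{corollary}

\noindent
{\bf Remarks.} It remains to match these results with the statements printed in \cite{SP18}.
Nothing below is used in the proofs above.

\medskip\noindent
{\bf (i)} {\em The solutions are the same.} In \cite[Theorem 3.3]{SP18} the local solution is the
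unique one with
$$
v\in H^1_{p,\mu}((0,T);B^{-\kappa/q}_{qq})\cap L_{p,\mu}((0,T);B^{1-\kappa/q}_{qq}),\qquad
\mu=\frac1p+\frac{n+\kappa}q-\frac12\in\Big(\frac1p,1\Big],
$$
for a suitable $\kappa\ge q\sigma$ and, if $d=3$, possibly a larger $p$. Here $L_{p,\mu}$ carries the
weight $t^{1-\mu}$. Put $r'=3nq/(n+\kappa)$ and $s'=3p$. The constraints of that theorem give
$\max\{3,q\}<r'<6n$ and $1/s'+n/r'\le1/2$. So the contraction argument of Section 3.2 also works
with $(r',s')$. (If $\mu=1$ the weights disappear, the Hardy-Littlewood-Sobolev inequality replaces
Young's, and one uses $|\Phi|_{L_p((0,T);X_0)}\to0$.) The Picard iterates do not depend on the
exponents, so for small $T$ the two fixed points coincide. As $L_{r'/3}\into B^{-\kappa/q}_{qq}$,
we obtain $g\in L_{p,\mu}((0,T);B^{-\kappa/q}_{qq})$. Maximal regularity of the linear equation
persists under the weight \cite{PS04}, so $v$ lies in the above class near $t=0$. Away from $t=0$
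this follows from \eqref{reg}.

\medskip\noindent
{\bf (ii)} {\em The potential.} The part $\bar u$ depends on the sources alone. The map
$v\mapsto\tilde u$ is bounded from $W^{j-1/q}_q$ to $H^j_q(\Omega\setminus\Sigma)$ for $j=1,2$; see
\cite[Section 6.5]{PS16}. Hence $\tilde u\in H^{d-2}_{p,loc}((0,\infty);H^1_q(\Omega\setminus\Sigma))$
if $\sigma=1/q$. If $q=2$, the same holds with $H^{3/2-\sigma}_2(\Omega\setminus\Sigma)$, by
interpolation.

\medskip\noindent
{\bf (iii)} {\em The gating variable.} As $\dot w=cv-bw$, the function $w$ has one more time
derivative in $L_q$ than $v$. For $q=2$, the embedding
$H^1_p(\RR;X_0)\cap L_p(\RR;X_1)\into H^{1-\sigma}_p(\RR;L_2)$ (the mixed derivative theorem,
\cite[Chapter 4]{PS16}) gives $w\in H^{d-\sigma}_{p,loc}((0,\infty);L_2)$, which contains the
assertion of \cite{SP18}. For $q>2$ and $\sigma=1/q$ we have, with $k=\max\{p,q\}$,
$$
w\in B^{d-\sigma}_{pk,loc}((0,\infty);L_q)\into C^{d-\sigma-1/p}((0,\infty);L_q).
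$$
To see this, let $y_j$ be the dyadic blocks of $y=\chi\partial_t^{d-2}v$ in local charts. By
Minkowski's inequality, the numbers
$\lambda_j=2^{-j\sigma}|\dot y_j|_{L_p(\RR;L_q)}+2^{j(1-\sigma)}|y_j|_{L_p(\RR;L_q)}$ form a sequence
in $\ell_k$. Hence
$$
h^{\sigma-1}|y(\cdot+h)-y|_{L_p(\RR;L_q)}\le
C\sum_j\lambda_j\min\{(2^jh)^\sigma,(2^jh)^{\sigma-1}\}\in L_k(\RR_+;dh/h),
$$
that is, $y\in B^{1-\sigma}_{pk}(\RR;L_q)$.

The H\"older class is the one stated in \cite{SP18}. The spaces printed there are $W^{2-\sigma}_p$
for $d=2$ and $H^{3-\sigma}_p$ for $d=3$. The first is ours if $p\ge q$; in the other cases the
printed fine index cannot hold. Indeed, take $(\xi_j)\in\ell_q$, a cut-off function $\zeta\ne0$ in a
chart, and
$$
v=\sum_j\xi_j2^{-j(n-\sigma)}\sin(2^jt)\,\zeta(x)\cos(2^jx_1)
\in W^n_\infty(\RR_+;X_0)\cap W^{n-1}_\infty(\RR_+;X_1).
$$
Define $w$ and $\Phi$ by \eqref{EQ}, with $w_0=0$. These data satisfy \eqref{data}. But the Fourier
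series of $v$ in $t$ shows that the printed spaces force $(\xi_j)\in\ell_p$ if $d=2$, and
$(\xi_j)\in\ell_2$ if $d=3$.

\medskip\noindent
{\bf (iv)} {\em The forcing term.} Corollary 4.4 of \cite{SP18} is printed with $\Phi\in L_{p,loc}$.
We have used $\Phi\in H^1_{p,loc}$, as does the derivation which precedes that corollary. By
\eqref{EQ}, its conclusion forces this regularity on $(0,\infty)$.

\end{document}
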